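\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\pt}{\mathbf{e}}
\newcommand{\ninf}[1]{\lVert #1\rVert_\infty}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}

\title{The Minimax Error of Locally Private Histograms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Computing a histogram is the basic task of local differential privacy, yet its optimal $\ell_\infty$ error has not been known when the privacy parameter $\eps$ is large. We determine this error for non-interactive protocols, up to universal constants, for every number of users $n$, domain size $k$ and $\eps\ge1$. We do the same for distribution learning. For large $n$ and $\log k\le e^\eps\le k^2/\log k$, the optimal histogram error is $\Theta\big((e^{-\eps}\log k)^{1/4}/\sqrt n\big)$. This improves on the guarantee of RAPPOR, and shows that the smaller rate stated by Canonne and Gentle cannot be attained. For distribution learning, we close the logarithmic gap between their bounds.

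Our upper bounds use private coins and $O(\log k)$ bits per user. Interaction does not help for distribution learning, nor for histograms once $n\ge e^{2\eps}\log k$. As a corollary, we obtain upper and lower bounds for single-message shuffled histograms whose ratio does not depend on $k$.
\end{abstract}

\section{Introduction}

In frequency estimation, each of $n$ users holds one of $k$ items, and a server wants to know how often each item occurs. Under local differential privacy (LDP), every user must randomise their item before releasing it. Applications such as finding heavy hitters call for a bound on the largest error made on any item. For $\eps\le1$, the best such bound has order $\sqrt{\log k/(n\eps^2)}$~\cite{BS15}. Deployed systems often use larger values of $\eps$, which led Canonne and Gentle~\cite{CG25} to ask for the optimal error when $\eps\ge1$. We answer this question up to a universal constant. The answer differs from the one given in~\cite{CG25}, by a factor that can be exponential in $\eps$.

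\paragraph{The question and setting.}
Let $q$ be the vector of empirical frequencies of a dataset $(X_1,\dots,X_n)\in[k]^n$. We study
\[
\cF(n,k,\eps)=\inf_{\text{protocols}}\ \max_{\text{datasets}}\ \E\ninf{\hat q-q},
\]
where the infimum is over non-interactive $\eps$-LDP protocols. These may use public coins, a different randomiser for each user, and any estimator $\hat q$. In \emph{distribution learning}, the items are i.i.d.\ from an unknown distribution $p$ and the loss is $\ninf{\hat p-p}$. We write $\cD(n,k,\eps)$ for the minimax error of that task.

\paragraph{Connection to shuffle privacy.}
Shuffling the messages turns a local protocol with $\eps$ close to $\log n$ into a protocol with constant privacy parameter~\cite{BBGN19,FMT21}. Conversely, a single-message shuffled protocol is locally private with a parameter of that size~\cite{CSUZZ19}. Upper and lower bounds for large $\eps$ therefore both carry over to the shuffle model.

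\subsection{Prior work}

For squared $\ell_2$ error the problem is understood down to the leading constant; see~\cite{YB18,FNNT22} and the recent work of Pan~\cite{Pan26}. Lower bounds for interactive distribution learning under $\ell_p$ losses appear in~\cite{ACST23}.

Table~\ref{tab} lists the results on $\ell_\infty$ error for frequency estimation. Chen, Kairouz and \"Ozg\"ur~\cite{CKO20} achieved $O(\sqrt{\log k/(n\eps)})$. Huang, Qiu, Yi and Cormode~\cite{HQYC22} achieved $O(\sqrt{\log k/(ne^{\eps/2})}+(\log k)/n)$, and proved a lower bound of $\Omega(e^{-\eps/2}/\sqrt n)$ for $\eps=O(\log n)$. Canonne and Gentle~\cite{CG25} showed that RAPPOR has the same leading term. For distribution learning, they proved the lower bound
\begin{equation}\label{eq:cg}
\Omega\Big(\sqrt{\frac{\log k}{ne^\eps}}+\frac{\log k}{n\eps}\Big).
\end{equation}
Their main theorem states that Projective Geometry Response (PGR)~\cite{FNNT22} matches~\eqref{eq:cg} for frequency estimation, up to a factor $\log n$ in the second term. That statement is false when $e^\eps\gg\log k$, and Remark~\ref{rem:error} locates the error. (Our references are to the arXiv version of~\cite{CG25}.)

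The closest earlier lower bound is due to Ghazi, Golowich, Kumar, Pagh and Velingker~\cite{GGKPV21}. They showed that single-message shuffled histograms have optimal error $\tilde\Theta(\min\{n^{1/4},\sqrt k\}/n)$, up to factors polylogarithmic in $n$ and $k$. Their proof gives a local lower bound of $\tilde\Omega(e^{-\eps/4}/\sqrt n)$ in a range where $\eps$ has order $\log n$. We build on their idea that \emph{accuracy}, and not only privacy, constrains the randomiser.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}\hline
Result & Type & $\sqrt n\,\times$ error\\\hline
\cite{CKO20} & upper bound & $\eps^{-1/2}(\log k)^{1/2}$\\
CountSketch~\cite{HQYC22}, RAPPOR~\cite{CG25} & upper bound & $e^{-\eps/4}(\log k)^{1/2}$\\
\cite{HQYC22} & lower bound & $e^{-\eps/2}$\\
PGR, as stated in~\cite{CG25} & not attainable & $e^{-\eps/2}(\log k)^{1/2}$\\\hline
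This paper & upper and lower bound & $e^{-\eps/4}(\log k)^{1/4}$\\\hline
\end{tabular}
\caption{Frequency estimation with $\log k\le e^\eps\le k$ and $n\to\infty$, up to constants.}
\label{tab}
\end{table}

\subsection{Overview of results}

We write $\asymp$ for equality up to universal constant factors. The key parameter is
\[
M=\min\big\{e^\eps,\ \sqrt{e^\eps\log k}\big\}.
\]

\begin{theorem}[See Theorems~\ref{thm:ub} and~\ref{thm:lb}]\label{thm:main}
For all $n\ge1$, $k\ge2$ and $\eps\ge1$,
\[
\cF(n,k,\eps)\asymp\min\left\{1,\ \frac{k}{e^\eps},\ \sqrt{\frac{k}{ne^\eps}},\ \sqrt{\frac{\log k}{nM}}+\frac{\log k}{n\log\big(e+\frac{M\log k}{n}\big)}\right\}.
\]
The upper bound uses private coins and one message of at most $2\log_2k+2$ bits per user. The lower bound also holds under $(\eps,\delta)$-LDP with $\delta\le1/(100n)$.
\end{theorem}

When $n\ge e^\eps\log k$, the formula has three phases:
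\[
\sqrt n\cdot\cF(n,k,\eps)\asymp
\begin{cases}
(e^{-\eps}\log k)^{1/2}&\text{if } e^\eps\le\log k,\\
(e^{-\eps}\log k)^{1/4}&\text{if } \log k\le e^\eps\le k^2/\log k,\\
(e^{-\eps}k)^{1/2}&\text{if } e^\eps\ge k^2/\log k.
\end{cases}
\]
The last phase is attained by randomised response. The first two are attained by PGR over a field of size about $M$, in place of the usual $e^\eps$. Over a field of size $d$, a message supports a given wrong item with probability about $1/d$, and fails to support the right one with probability about $d/e^\eps$. Only errors of the first kind pay for a maximum over $k$ items, and balancing the two kinds gives $d\asymp M$. Tuning a range parameter in this way is a familiar idea: the value $e^\eps$ is used in~\cite{WBLJ17,FNNT22}, and $e^{\eps/2}$ in~\cite{HQYC22,Pan25}.

Most of the work is in the lower bound. We attach to a randomiser its \emph{overlap} on two fixed inputs and its \emph{leakage}, and note that privacy bounds the leakage by about $e^\eps$ times the overlap. A large overlap makes a frequent item hard to count. A small leakage makes a planted item hard to find. The difficulty is that the planted item need not be the most frequent one, so an accurate histogram does not obviously reveal it. We show that it does, once each estimated count is recentred by its posterior mean in the model with no planted item.

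A different prior, with many exchangeable planted items, handles interaction.

\begin{theorem}[Informal; see Theorem~\ref{thm:int}]
If $n\ge e^{2\eps}\log k$, every fully interactive $\eps$-LDP protocol for frequency estimation has error $\Omega(\cF(n,k,\eps))$.
\end{theorem}

\paragraph{Implications for shuffle privacy.}
The single-message guarantee stated in~\cite{CG25} rests on their analysis of PGR, and is incompatible with~\cite{GGKPV21}. We replace it with the following.

\begin{theorem}[Informal; see Theorem~\ref{thm:shuffle}]
Let $\eps\le1$, $\delta\le1/(100n)$ and $D\asymp\log(1/\delta)/\eps^2$. Suppose that $D\log k+\log^3k\ll n\le k^2/\log k$. Up to constants, the optimal error of single-message $(\eps,\delta)$-private shuffled histograms lies between $(\log k)^{1/4}n^{-3/4}$ and $(D\log k)^{1/4}n^{-3/4}$.
\end{theorem}

Finally, we settle distribution learning. Here the sampling error hides the second kind of mistake, and $e^\eps$ takes the place of $M$.

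\begin{theorem}[See Theorems~\ref{thm:ub} and~\ref{thm:dist}]\label{thm:main-dist}
For all $n\ge1$, $k\ge2$ and $\eps\ge1$,
\[
\cD(n,k,\eps)\asymp\min\left\{1,\ \frac1{\sqrt n}+\sqrt{\frac{\log k}{ne^\eps}}+\frac{\log k}{n\log\big(e+\frac{e^\eps\log k}{n}\big)}\right\}.
\]
The lower bound holds for fully interactive protocols.
\end{theorem}

The upper bound for distribution learning stated in~\cite{CG25} is thus true, but neither it nor~\eqref{eq:cg} is tight. For example, let $\eps$ be large, $\log k\asymp e^{2\eps}$ and $n\asymp e^{3\eps}/\eps^2$. In units of $(\log k)/n$, those two bounds are $1$ and $1/\eps$, and the optimal error is $1/\log\eps$.

\paragraph{Organisation.}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:ub} and~\ref{sec:lb} prove the upper and lower bounds, Section~\ref{sec:shuffle} treats the shuffle model, and Section~\ref{sec:disc} lists what remains open. Two standard estimates are proved in the appendix.

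\section{Preliminaries and notation}\label{sec:prelim}

Logarithms are natural, $L=\log k$, and $\pt_z$ is the point mass at $z$. We assume $n\ge1$, $k\ge2$ and, except in Section~\ref{sec:shuffle}, $\eps\ge1$. In particular $M>1$. For frequency estimation we work with the counts $N=nq$ and their estimates $\hat N=n\hat q$, and call $\E\ninf{\hat N-N}$ the \emph{risk}. Estimates need not lie in the simplex, since moving to a nearest point of the simplex in $\ell_\infty$ at most doubles the error.

\paragraph{Local privacy.}
A randomiser $Q$ is $(\eps,\delta)$-LDP if $Q(S\mid x)\le e^\eps Q(S\mid x')+\delta$ for all inputs $x,x'$ and all sets $S$ of messages. It is $\eps$-LDP if this holds with $\delta=0$. In a non-interactive protocol, the users independently send $Y_i\sim Q_i(\cdot\mid X_i)$. The $Q_i$ may depend on public coins, and must be private for every value of those coins. We write message sets as countable; in general, sums become integrals of densities.

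In a \emph{fully interactive} protocol, users may speak many times and in any order. The protocol is $\eps$-LDP if, for every value of the public and server coins, changing one input changes the probability of each transcript $\tau$ by a factor of at most $e^\eps$. Fix those coins. Grouping the probabilities of the messages by sender gives
\[
\Pr[\tau\mid x_1,\dots,x_n]=\prod_{i=1}^n g_i(\tau,x_i).
\]
Privacy then says that $g_i(\tau,x)\le e^\eps g_i(\tau,x')$ for every transcript that can occur. Put $g_i(\tau,p)=\sum_xp(x)g_i(\tau,x)$. If the inputs are i.i.d.\ from $p$, then $\tau$ has probability $\prod_ig_i(\tau,p)$. Given $\tau$, the inputs remain independent, with
\begin{equation}\label{eq:post}
\Pr[X_i=x\mid\tau]=p(x)\,g_i(\tau,x)/g_i(\tau,p).
\end{equation}
For a non-interactive protocol, $g_i(\tau,x)=Q_i(Y_i\mid x)$.

\paragraph{Two rate functions.}
For $u\ge0$ and $m>0$, let
\[
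\psi(u)=\min\{u,\sqrt u\},\qquad \Lambda(m)=\frac{L}{\log\big(1+\sqrt{mL/n}\big)}.
\]
The function $\psi$ is increasing, and $\psi(cu)\ge c\,\psi(u)$ for $0\le c\le1$. The function $\Lambda$ is decreasing. From $\frac{\rho}{1+\rho}\le\log(1+\rho)\le\rho$ and the concavity of the logarithm,
\begin{equation}\label{eq:lam}
\sqrt{nL/m}\le\Lambda(m)\le\sqrt{nL/m}+L,\qquad \Lambda(m/a^2)\le a\Lambda(m)\quad(a\ge1).
\end{equation}
Separating the cases $mL\le n$ and $mL>n$ gives $\Lambda(m)\asymp\sqrt{nL/m}+L/\log(e+mL/n)$. Theorems~\ref{thm:main} and~\ref{thm:main-dist} therefore read
\[
n\cF\asymp\min\{n,\ \psi(nke^{-\eps}),\ \Lambda(M)\},\qquad n\cD\asymp\min\{n,\ \sqrt n+\Lambda(e^\eps)\}.
\]

\paragraph{Sums of Bernoulli variables.}
By H\"older's inequality, a bounded random variable $\xi$ that is not almost surely zero satisfies
\begin{equation}\label{eq:holder}
\E|\xi|\ge(\E\xi^2)^{3/2}/(\E\xi^4)^{1/2}.
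\end{equation}
We also use two standard estimates. Finer versions of the first appear in~\cite{BV24}.

\begin{lemma}\label{lem:max}
If $V_1,\dots,V_k$ are binomial variables, not necessarily independent, with means at most $n/m$, then $\E\max_x|V_x-\E V_x|\le\min\{\frac52\Lambda(m),\sqrt{nk/m}\}$.
\end{lemma}

\begin{lemma}\label{lem:anti}
If $V$ is a sum of independent Bernoulli variables and has variance $v$, then $\E|V-a|\ge\psi(v)/4$ for every real $a$.
\end{lemma}

\section{Optimal algorithms in the low-privacy regime}\label{sec:ub}

\begin{theorem}\label{thm:ub}
We have $n\cF\le40\min\{n,\psi(nke^{-\eps}),\Lambda(M)\}$ and $n\cD\le25\min\{n,\sqrt n+\Lambda(e^\eps)\}$. Both bounds are attained by private-coin protocols in which all users apply the same randomiser and send at most $2\log_2k+2$ bits, and the server ignores the order of the messages.
\end{theorem}

We analyse randomised response, then PGR over a field of arbitrary prime size, and then choose between them.

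\subsection{Randomised response as a baseline}

In $k$-ary randomised response, a user reports their own item with probability $p^+=e^\eps/(e^\eps+k-1)$, and each other item with probability $p^-=1/(e^\eps+k-1)$. If $C_x$ users report $x$, the server outputs
\begin{equation}\label{eq:est}
\hat N_x=\frac{C_x-np^-}{p^+-p^-},\qquad\text{so that}\qquad \hat N-N=\frac{C-\E C}{p^+-p^-}.
\end{equation}

\begin{proposition}\label{prop:rr}
If $k\le e^\eps$, randomised response has risk at most $14\,\psi(nke^{-\eps})$.
\end{proposition}

\begin{proof}
Let $u=nke^{-\eps}$. For each user, the variances of the $k$ indicators $\ind\{Y_i=x\}$ sum to at most $1-(p^+)^2\le2ke^{-\eps}$. Hence $\E\|C-\E C\|_2\le\sqrt{2u}$. The mean absolute deviation of an indicator is twice its variance, so also $\E\|C-\E C\|_1\le4u$. Finally, $p^+-p^-\ge(1-e^{-\eps})/2>0.3$.
\end{proof}

\subsection{Projective Geometry Response over a smaller field}

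We recall the protocol of~\cite{FNNT22}. Fix a prime $d$, and let $b\ge2$ be the least integer for which $k'=(d^b-1)/(d-1)$ is at least $k$. Messages are the $k'$ one-dimensional subspaces of $\mathbb F_d^b$, and the items are identified with $k$ of them. Let $S(x)$ be the set of messages orthogonal to $x$. Each $S(x)$ has size $s=(d^{b-1}-1)/(d-1)$, and two distinct such sets share $c=(d^{b-2}-1)/(d-1)$ elements. Thus
\[
k'=ds+1,\qquad s=dc+1.
\]
The choice of $b$ gives $s<k$, and so $k'\le dk$.

A user holding $x$ sends each $y\in S(x)$ with probability $e^\eps/W$, and each other message with probability $1/W$, where $W=(e^\eps-1)s+k'$. This randomiser is $\eps$-LDP. The event $Y_i\in S(x)$ has probability
\[
p^+=\frac{e^\eps s}{W}\ \text{ if }X_i=x,\qquad p^-=\frac{(e^\eps-1)c+s}{W}\ \text{ otherwise}.
\]
The server applies~\eqref{eq:est} with $C_x=|\{i:Y_i\in S(x)\}|$.

\begin{proposition}\label{prop:pgr}
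For every prime $d\le2e^\eps$, PGR has risk at most
\[
10\sqrt{nde^{-\eps}}+\min\big\{25\Lambda(d),\ 10\sqrt{nk/d}\big\}.
\]
\end{proposition}

\begin{proof}
Since $0\le k'-s\le ds$, we have $e^\eps s\le W\le(e^\eps+d)s\le3e^\eps s$. Together with $c\le s/d$ and $s\le k'/d$, this gives
\[
p^-\le\frac1d,\qquad 1-p^+=\frac{k'-s}{W}\le de^{-\eps},\qquad p^+-p^-=\frac{(e^\eps-1)(s-c)}{W}\ge\frac{1-e^{-\eps}}6>\frac1{10}.
\]
Write $C_x=N_x-U_x+V_x$. Here $U_x\sim\Bin(N_x,1-p^+)$ counts the holders of $x$ whose message misses $S(x)$, and $V_x\sim\Bin(n-N_x,p^-)$ counts the other users whose message lies in $S(x)$. The $N_x$ sum to $n$, so
\[
\E\max_x|U_x-\E U_x|\le\Big(\sum_x\operatorname{Var}U_x\Big)^{1/2}\le\sqrt{nde^{-\eps}}.
\]
Apply Lemma~\ref{lem:max} to the $V_x$ with $m=d$, and conclude by~\eqref{eq:est}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
A constant estimate gives the bounds $\cF,\cD\le1$. By Bertrand's postulate, $[m,2m]$ contains a prime for every real $m\ge1$.

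\emph{The bound $\Lambda(M)$.} Since $M^2\le e^\eps L$, we have $\sqrt{nMe^{-\eps}}\le\sqrt{nL/M}\le\Lambda(M)$. If $k\le M$, randomised response therefore has risk at most $14\Lambda(M)$. If $k>M$, PGR with $d\in[M,2M]$ has risk at most $(10\sqrt2+25)\Lambda(M)$.

\emph{The bound $\psi(nke^{-\eps})$.} For $k\le e^\eps$ this is Proposition~\ref{prop:rr}. For $k>e^\eps$, PGR with $d\in[e^\eps,2e^\eps]$ has risk at most $10\sqrt{2n}+10\sqrt{nke^{-\eps}}\le25\,\psi(nke^{-\eps})$.

\emph{Distribution learning.} The two protocols of the previous paragraph have risks at most $14\sqrt n$ and $10\sqrt{2n}+25\Lambda(e^\eps)$, respectively. Sampling adds $\E\|N-np\|_2\le\sqrt n$.

Each use of PGR above has $d\le2k$, so there are at most $2k^2$ messages.
\end{proof}

\begin{remark}\label{rem:error}
The analysis of PGR in~\cite{CG25} sets $p^+=e^\eps/W$. This is the probability of one message, and not of the event $Y_i\in S(x)$. For their choice $d\asymp e^\eps$, the correct value $e^\eps s/W$ is bounded away from $0$ and $1$. If all users hold $x$, Lemma~\ref{lem:anti} then gives $\E|\hat q_x-q_x|=\Omega(1/\sqrt n)$, however large $\eps$ is. Theorem~\ref{thm:lb} below shows that no other non-interactive protocol attains their bound either.
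\end{remark}

\section{Matching information-theoretic lower bounds}\label{sec:lb}

\begin{theorem}\label{thm:lb}
Let $0\le\delta\le1/(100n)$. Every non-interactive $(\eps,\delta)$-LDP protocol, with public or private coins, has worst-case risk $\Omega\big(\min\{n,\psi(nke^{-\eps}),\Lambda(M)\}\big)$.
\end{theorem}

Throughout this section, the dataset is drawn from a prior that depends only on $n$, $k$ and $\eps$. It is then enough to bound the error for each value of the public and server coins. We fix those coins, so that the estimate is a function of the transcript.

\subsection{Overlap and leakage}

Define the \emph{overlap} and the \emph{leakage} of a randomiser $Q$ by
\[
\gamma(Q)=\sum_y\min\{Q(y\mid1),Q(y\mid2)\},\qquad h(Q)=\sum_y\max_xQ(y\mid x).
\]
Then $\gamma(Q)\le1\le h(Q)$, and $h(Q)/k$ is the best probability of guessing a uniform input from the message. The logarithm of $h(Q)$ is the maximal leakage of~\cite{IWK20}.

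\begin{lemma}\label{lem:tie}
Let $Q$ be $(\eps,\delta)$-LDP with $\delta\le1/4$. There is a randomiser $\tilde Q$, within total variation distance $2\delta$ of $Q$ on every input, such that $h(\tilde Q)\le2e^\eps\gamma(Q)$.
\end{lemma}

\begin{proof}
Let $\tilde Q(y\mid x)=\min\{Q(y\mid x),e^\eps Q(y\mid1),e^\eps Q(y\mid2)\}$, and put the missing mass on a new symbol $\bot$. Privacy gives $\sum_y(Q(y\mid x)-e^\eps Q(y\mid x'))_+\le\delta$, so the missing mass is at most $2\delta$. Hence
\[
2\delta\le1-2\delta\le\sum_{y\ne\bot}\max_x\tilde Q(y\mid x)\le e^\eps\gamma(Q),
\]
and $h(\tilde Q)\le e^\eps\gamma(Q)+2\delta\le2e^\eps\gamma(Q)$.
\end{proof}

A large overlap forces a large error. Arguments of this kind appear in~\cite{CSS12,GGKPV21}; the short proof below uses the blanket decomposition of~\cite{BBGN19}.

\begin{lemma}\label{lem:overlap}
Let $\Gamma=\sum_i\gamma(Q_i)$. Under the uniform prior on $\{1,2\}^n$, the risk is at least $\psi(\Gamma)/23$.
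\end{lemma}

\begin{proof}
We may assume $\Gamma>0$. For $x\in\{1,2\}$, write $Q_i(\cdot\mid x)$ as a mixture that gives weight $\gamma(Q_i)$ to a distribution $\nu_i$ not depending on $x$. Let $B$ be the number of users who draw their message from $\nu_i$. Condition on the set of those users, on all messages, and on the inputs of the other users. Then $\hat N_1$ is fixed, and $N_1$ is a constant plus a $\Bin(B,1/2)$ variable. By Lemma~\ref{lem:anti}, the conditional risk is at least $\psi(B/4)/4\ge\sqrt B/16$. Since $\E B=\Gamma$ and $\E B^2\le\Gamma+\Gamma^2$, inequality~\eqref{eq:holder} gives $\E\sqrt B\ge\Gamma/\sqrt{1+\Gamma}\ge\psi(\Gamma)/\sqrt2$.
\end{proof}

\subsection{A planted item, and distribution learning}

We use the same family of distributions as~\cite{BS15,GGKPV21,CG25}. Let $u$ be uniform on $[k]$. For $H>0$, set
\[
t=\tfrac18\min\{n,\Lambda(H)\},\qquad \alpha=t/n,\qquad p_z=(1-\alpha)u+\alpha\pt_z.
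\]
Under the \emph{$H$-planted prior}, $Z$ is uniform on $[k]$ and the inputs are i.i.d.\ from $p_Z$.

\begin{lemma}\label{lem:fano}
Let $k\ge16$. Suppose that the protocol is either (a) fully interactive and $\eps$-LDP with $e^\eps\le H$, or (b) non-interactive with $\frac1n\sum_ih(Q_i)\le H$. Under the $H$-planted prior, every function of the transcript equals $Z$ with probability at most $1/2$.
\end{lemma}

\begin{proof}
Let $P_z$ and $P_u$ be the laws of $\tau$ for i.i.d.\ inputs from $p_z$ and from $u$. With $r_{i,z}=g_i(\tau,z)/g_i(\tau,u)$, we have
\[
\KL(P_z\|P_u)=\sum_i\E_{P_z}\log(1-\alpha+\alpha r_{i,z}).
\]
Write $P_z=(1-\alpha)P^0_{i,z}+\alpha P^1_{i,z}$. User $i$ draws from $u$ under $P^0_{i,z}$ and holds $z$ under $P^1_{i,z}$, while the other users draw from $p_z$ under both. The likelihood ratio of $P^1_{i,z}$ to $P^0_{i,z}$ is $r_{i,z}$, which therefore has mean $1$ under $P^0_{i,z}$. By Jensen's inequality, the contribution of $P^0_{i,z}$ to the $i$th term is at most $0$. A second use of Jensen's inequality gives
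\[
I(Z;\tau)\le\frac1k\sum_z\KL(P_z\|P_u)\le t\log(1+\alpha\bar r),\qquad\text{where }\ \bar r=\frac1{nk}\sum_{i,z}\E_{P^1_{i,z}}r_{i,z}.
\]
In case (a), $\bar r\le e^\eps\le H$. In case (b),
\[
\bar r=\frac1n\sum_i\sum_y\frac{\sum_zQ_i(y\mid z)^2}{\sum_zQ_i(y\mid z)}\le\frac1n\sum_ih(Q_i)\le H.
\]
Let $\rho=\sqrt{HL/n}$. Then $\alpha H\le H\Lambda(H)/n=\rho^2/\log(1+\rho)\le\rho(1+\rho)$, so $1+\alpha H\le(1+\rho)^2$. It follows that $I(Z;\tau)\le2t\log(1+\rho)\le L/4$. By Fano's inequality, the probability of guessing $Z$ is at most $(L/4+\log2)/L\le1/2$.
\end{proof}

\begin{theorem}\label{thm:dist}
Every fully interactive $\eps$-LDP protocol for distribution learning has worst-case error $\Omega\big(\frac1n\min\{n,\sqrt n+\Lambda(e^\eps)\}\big)$.
\end{theorem}

\begin{proof}
Estimating the bias of a coin has error $\Omega(1/\sqrt n)$ even without privacy. This suffices for $k<16$, where $\Lambda(e^\eps)\le4\sqrt n$ by~\eqref{eq:lam}. For $k\ge16$, use the planted prior with $H=e^\eps$. If $\ninf{\hat p-p_Z}<\alpha/2$, then the largest coordinate of $\hat p$ is $Z$. By Lemma~\ref{lem:fano}, the expected error is thus at least $\alpha/4=\min\{n,\Lambda(e^\eps)\}/(32n)$.
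\end{proof}

\subsection{Frequency estimation}

The last argument does not transfer directly to empirical counts, because the largest fluctuation among the other $k-1$ counts may exceed $t$. Recentring by posterior means removes those fluctuations.

\begin{proposition}\label{prop:leak}
Let $1\le H\le k/10^4$. Suppose that each $Q_i$ is within total variation distance $1/(50n)$, on every input, of a randomiser $\tilde Q_i$, and that $\frac1n\sum_ih(\tilde Q_i)\le H$. Then the risk is at least $\min\{n,\Lambda(H)\}/3200$ under the uniform prior on $[k]^n$ or under the $H$-planted prior.
\end{proposition}

\begin{proof}
The claimed bound is $t/400$. Let $\beta_i=h(Q_i)/k$ be the best probability of guessing a uniform input of $Q_i$. Then $\beta_i\le h(\tilde Q_i)/k+1/50$, so $\frac1n\sum_i\beta_i\le0.03$.

Suppose first that $t<100$. Use the uniform prior, and pick $i$ with $\beta_i\le0.03$. If $\ninf{\hat N-N}<1/2$, then $X_i$ can be recovered by rounding $\hat N$ and subtracting the other users' inputs. Those inputs and their messages are independent of $(X_i,Y_i)$, so this event has probability at most $\beta_i$. The risk is therefore at least $1/4\ge t/400$.

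Now let $t\ge100$, and let $R$ be the risk under the planted prior. Define
\[
\pi_i(x)=\frac{Q_i(Y_i\mid x)}{\sum_{x'}Q_i(Y_i\mid x')},\qquad m_x=\sum_i\pi_i(x),\qquad \hat Z\in\arg\max_x\,(\hat N_x-m_x).
\]
Thus $m_x$ is the posterior mean of $N_x$ under the uniform prior, and $\hat Z$ is a function of the messages. Replacing every $Q_i$ by $\tilde Q_i$ changes the law of $(Z,\tau)$ by at most $1/50$ in total variation. Lemma~\ref{lem:fano}(b) therefore gives
\begin{equation}\label{eq:wrong}
\Pr[\hat Z\ne Z]\ge0.48.
\end{equation}

\emph{The other items have small scores.} For $x\ne Z$, equation~\eqref{eq:post} gives
\[
\Pr[X_i=x\mid\tau,Z]=\frac{\frac{1-\alpha}kQ_i(Y_i\mid x)}{\frac{1-\alpha}k\sum_{x'}Q_i(Y_i\mid x')+\alpha Q_i(Y_i\mid Z)}\le\pi_i(x).
\]
Hence $\hat N_x-m_x\le\E[\hat N_x-N_x\mid\tau,Z]\le\E[\ninf{\hat N-N}\mid\tau,Z]$ for all $x\ne Z$ at once, and
\begin{equation}\label{eq:others}
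\E\max_{x\ne Z}(\hat N_x-m_x)_+\le R.
\end{equation}

\emph{The planted item has a score near $t$.} Generate the inputs by placing each user in a set $S$ independently with probability $\alpha$. Users in $S$ hold $Z$, and the others hold uniform items. Then
\[
N_Z-m_Z-t=(|S|-t)-\sum_{i\in S}\pi_i(Z)+\sum_{i\notin S}\big(\ind\{X_i=Z\}-\pi_i(Z)\big).
\]
The first term has mean absolute value at most $\sqrt t\le0.1t$. Given $i\in S$, the mean of $\pi_i(Z)$ is the probability of guessing a uniform input by sampling from $\pi_i$, which is at most $\beta_i$. So the first sum has mean at most $0.03t$. Given $(Z,S)$, the terms of the second sum are independent and centred, with variances at most $1/k$. That sum therefore has mean absolute value at most $\sqrt{n/k}$. By~\eqref{eq:lam} and $H,L\ge1$, we have $t\ge\frac18\sqrt{n/H}$, and so $\sqrt{n/k}\le0.08t$. Altogether,
\begin{equation}\label{eq:planted}
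\E|\hat N_Z-m_Z-t|\le R+0.21t.
\end{equation}

If $\hat Z\ne Z$, then $t\le|\hat N_Z-m_Z-t|+\max_{x\ne Z}(\hat N_x-m_x)_+$. Taking expectations and using \eqref{eq:wrong}--\eqref{eq:planted}, we get $0.48t\le2R+0.21t$. Hence $R\ge t/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let
\[
\rho=\sqrt{ML/n},\qquad H_1=2M(1+\rho)^2,\qquad H=\min\{H_1,\ k/10^4\}.
\]
Our prior is the equal mixture of the uniform prior on $\{1,2\}^n$, the uniform prior on $[k]^n$, and the $H$-planted prior. For each value of the coins, it suffices to bound the risk under one of the three. Let $\gamma=\frac1n\sum_i\gamma(Q_i)$.

\emph{Case 1: $2e^\eps\gamma\le H$.} By Lemma~\ref{lem:tie}, the hypotheses of Proposition~\ref{prop:leak} hold; in particular $H\ge1$, since every leakage is at least $1$. The risk is therefore $\Omega(\min\{n,\Lambda(H_1)\})$. As $1+\sqrt2\rho(1+\rho)\le(1+\rho)^3$, we have $\Lambda(H_1)\ge\Lambda(M)/3$.

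\emph{Case 2: $2e^\eps\gamma>H$.} By Lemma~\ref{lem:overlap}, the risk is at least $\psi(nHe^{-\eps}/2)/23$. If $H=k/10^4$, this is $\Omega(\psi(nke^{-\eps}))$. Otherwise $H=H_1$, so that $k\ge10^4$ and $2M<H<2e^\eps$. Then $M=\sqrt{e^\eps L}$, that is, $Me^{-\eps}=L/M$. It follows that
\[
\frac{nHe^{-\eps}}2=\frac{nL}M(1+\rho)^2=\Big(\frac{L(1+\rho)}\rho\Big)^2\ge\max\{1,\Lambda(M)^2\},
\]
and the risk is at least $\Lambda(M)/23$.
\end{proof}

\subsection{Interactive protocols}

An interactive protocol can concentrate its leakage on a few promising items, so a single planted item no longer suffices. We plant many items instead, and average over them under one measure, in the spirit of Assouad-type arguments such as those of~\cite{ACST23}.

\begin{theorem}\label{thm:int}
If $n\ge e^{2\eps}L$, every fully interactive $\eps$-LDP protocol has worst-case risk $\Omega\big(\min\{\sqrt{nke^{-\eps}},\sqrt{nL/M}\}\big)$.
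\end{theorem}

In this range $\Lambda(M)\le2\sqrt{nL/M}$ by~\eqref{eq:lam}, so the bound matches Theorem~\ref{thm:ub}.

\begin{proof}
In this proof, let
\[
K=\big\lceil5\sqrt{nM/L}\,\big\rceil,\qquad \alpha=\frac1{2K},\qquad t=n\alpha,\qquad H=\min\{M,\ k/10^4\}.
\]
Then $t\ge\frac1{20}\sqrt{nL/M}$, $\ \alpha^2nM\le L/100$, and $\alpha e^\eps\le1/10$. Draw $Z=(Z_1,\dots,Z_K)$ uniformly from $[k-1]^K$, and then draw the inputs i.i.d.\ from
\[
p=\tfrac12\pt_k+\alpha\sum_{j=1}^K\pt_{Z_j}.
\]
Let $R$ be the risk. Define the following functions of $(\tau,Z)$:
\[
r_i(x)=\frac{g_i(\tau,x)}{g_i(\tau,p)},\qquad \pi_i(x)=p(x)r_i(x),\qquad w_{ij}=\alpha r_i(Z_j),\qquad h_i=\max_xr_i(x).
\]
Given $(\tau,Z)$, the input $X_i$ has law $\pi_i$, and $w_{ij}$ is the probability that it was drawn from the $j$th planted component of $p$. We have $1\le h_i\le e^\eps$ and $w_{ij}\le1/10$. Let $\mu=\sum_i\pi_i=\E[N\mid\tau,Z]$, and let $G$ be the event $\sum_ih_i\le nH$. Permuting the $Z_j$ preserves the law of $(\tau,Z)$, and leaves $p$, $r_i$, $h_i$ and $G$ unchanged.

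\paragraph{Step 1: the frequent item.}
Both $\pi_i(k)$ and $1-\pi_i(k)$ are at least $\frac12\min_xr_i(x)\ge\frac12e^{-\eps}h_i$, and one of them is at least $\frac12$. Given $(\tau,Z)$, the variance of $N_k$ is thus at least $\frac14e^{-\eps}\sum_ih_i$. This is at least $\frac14$, because $n\ge e^\eps$. Lemma~\ref{lem:anti} gives
\begin{equation}\label{eq:heavy}
R\ge\frac1{16}\,\E\Big(e^{-\eps}\sum_ih_i\Big)^{1/2}\ge\frac1{16}.
\end{equation}
Suppose that $\Pr[G]<0.9$. Then $R\ge\sqrt{nHe^{-\eps}}/160$, and $H<e^\eps$. So either $H=k/10^4$, or $H=M=\sqrt{e^\eps L}$ and $He^{-\eps}=L/M$. The theorem follows in both cases. It also follows from~\eqref{eq:heavy} if $t<25$.

We may therefore assume that $\Pr[G]\ge0.9$ and $t\ge25$. Since $G$ can occur, $H\ge1$, so $k\ge10^4$ and $L\ge9$.

\paragraph{Step 2: the last planted item is hard to guess.}
Let $p^{(j)}=(p-\alpha\pt_{Z_j})/(1-\alpha)$, which does not depend on $Z_j$. Let $\ell_j$ be the log-likelihood ratio of $\tau$ for inputs from $p$ against inputs from $p^{(j)}$. Since $-\log(1-w)\le w+w^2$ for $0\le w\le1/2$,
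\[
\ell_j=\sum_i\log\frac{1-\alpha}{1-w_{ij}}\le\sum_i\big(w_{ij}-\alpha+w_{ij}^2\big).
\]
Now $\sum_jw_{ij}=1-\pi_i(k)$ and $\sum_jw_{ij}^2\le\alpha h_i$. Hence, on $G$,
\[
\frac1K\sum_j\ell_j\le2\alpha\Big(\frac n2-\mu_k\Big)+2\alpha^2nH.
\]
As $\mu_k$ is a conditional expectation of a $\Bin(n,1/2)$ variable, $\E|\mu_k-n/2|\le\sqrt n/2$. By symmetry in $j$,
\[
\E[\ind_G\,\ell_K]\le\alpha\sqrt n+2\alpha^2nH\le\sqrt L/10+L/50.
\]
The negative part of $\ell_K$ has mean at most $\E e^{-\ell_K}=1$. Markov's inequality, applied to the positive part, gives
\[
\Pr[G,\ \ell_K>L/2]\le\frac2L\Big(1+\frac{\sqrt L}{10}+\frac L{50}\Big)\le0.33.
\]
Let $\hat Z$ be any function of $(\tau,Z_1,\dots,Z_{K-1})$. If the inputs were drawn from $p^{(K)}$, then $\hat Z$ would be independent of $Z_K$. A change of measure therefore gives $\Pr[\hat Z=Z_K,\ \ell_K\le L/2]\le\sqrt k/(k-1)\le0.02$. Consequently,
\begin{equation}\label{eq:hard}
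\Pr[G,\ \hat Z\ne Z_K]\ge1/2.
\end{equation}

\paragraph{Step 3: an accurate histogram yields a guess.}
Let $\pi_i^0$ be the posterior~\eqref{eq:post} computed with $p^{(K)}$, and let $m=\sum_i\pi_i^0$. Take $\hat Z\in\arg\max_x(\hat N_x-m_x)$, which is a function of $(\tau,Z_1,\dots,Z_{K-1})$. We have $\pi_i=(1-w_{iK})\pi_i^0+w_{iK}\pt_{Z_K}$. So $\mu_x\le m_x$ for $x\ne Z_K$, while
\[
\Delta:=\mu_{Z_K}-m_{Z_K}=\sum_iw_{iK}-\sum_iw_{iK}\pi_i^0(Z_K).
\]
If $\hat Z\ne Z_K$, then $\hat N_{Z_K}-m_{Z_K}\le\hat N_{\hat Z}-\mu_{\hat Z}$, and hence $\Delta\le2\ninf{\hat N-\mu}$. By Jensen's inequality, $\E\ninf{\hat N-\mu}\le R$.

It remains to bound $\Delta$ from below. Its first sum is a conditional expectation of a $\Bin(n,\alpha)$ variable, so $\E|\sum_iw_{iK}-t|\le\sqrt t\le0.2t$. For the second sum, let $A$ be the event $p(Z_K)-\alpha\le10/k$. The nonnegative variable $p(Z_K)-\alpha$ has mean $\alpha(K-1)/(k-1)\le1/k$, so $\Pr[A]\ge0.9$. On $A$,
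\[
\pi_i^0(Z_K)=\frac{(p(Z_K)-\alpha)\,r_i(Z_K)}{1-w_{iK}}\le\frac{20h_i}k.
\]
By symmetry in $j$ again, $\E[\ind_G\sum_iw_{iK}h_i]=\frac1K\E[\ind_G\sum_ih_i\sum_jw_{ij}]\le nH/K=2tH$.

By~\eqref{eq:hard}, the event $G\cap A\cap\{\hat Z\ne Z_K\}$ has probability at least $0.4$. Integrating $\Delta$ over this event gives
\[
2R\ge0.4t-0.2t-40tH/k\ge0.19t.
\]
Hence $R=\Omega(\sqrt{nL/M})$.
\end{proof}

\section{Amplification by shuffling}\label{sec:shuffle}

In a single-message shuffled protocol, all users apply the same randomiser, and the server sees the messages in random order. The protocol is $(\eps,\delta)$-private if this view is $(\eps,\delta)$-differentially private with respect to changing one input. We use the following amplification theorem.

\begin{theorem}[{\cite[Theorem~3.1]{FMT21}}]\label{thm:fmt}
Let $\delta\in(0,1]$ and $0<\eps_0\le\log\frac n{16\log(2/\delta)}$. Shuffling the messages of $n$ users who apply an $\eps_0$-LDP randomiser is $(\eps',\delta)$-private, with
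\[
\eps'\le\log\left(1+8\,\frac{e^{\eps_0}-1}{e^{\eps_0}+1}\Big(\sqrt{\frac{e^{\eps_0}\log(4/\delta)}n}+\frac{e^{\eps_0}}n\Big)\right).
\]
\end{theorem}

For $a\ge1$, let
\[
\cS(a)=\min\Big\{\sqrt{ak},\ \Lambda\big(\sqrt{nL/a}\big)\Big\}\asymp\min\left\{\sqrt{ak},\ (anL)^{1/4}+\frac L{\log(e+L^3/(an))}\right\}.
\]

\begin{theorem}\label{thm:shuffle}
Let $\eps,\delta\in(0,1]$, $D=256\log(4/\delta)/\eps^2$ and $n\ge4DL$. There is a single-message $(\eps,\delta)$-private shuffled protocol with risk $O(\cS(D))$ and $O(\log k)$ bits per user. If $\delta\le1/(100n)$, every single-message $(\eps,\delta)$-private shuffled protocol has worst-case risk $\Omega(\cS(1))$. Moreover, $\cS(D)\le\sqrt D\,\cS(1)$.
\end{theorem}

\begin{proof}
As in~\cite{CG25}, take $e^{\eps_0}=n/D$. Theorem~\ref{thm:fmt} applies and gives $\eps'\le8(\eps/16+1/D)\le\eps$. Since $e^{\eps_0}\ge4L\ge e$, Theorem~\ref{thm:ub} applies at $\eps_0$, with $M=\sqrt{nL/D}$. It gives risk at most $40\,\cS(D)$.

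For the lower bound we use a reduction from~\cite{CSUZZ19}. Fix a set $S$ of messages, and consider the event that some message lies in $S$. Its probability is at least $Q(S\mid x)$ on the dataset $(x,x',\dots,x')$, and at most $nQ(S\mid x')$ on $(x',\dots,x')$. Hence $Q$ is $(1+\log n,\delta)$-LDP. Theorem~\ref{thm:lb} gives risk $\Omega(\min\{n,\psi(k/e),\Lambda(\sqrt{enL})\})$, which is $\Omega(\cS(1))$ by~\eqref{eq:lam} and $L\le n$. The last assertion also follows from~\eqref{eq:lam}.
\end{proof}

\section{Discussion and future work}\label{sec:disc}

\paragraph{Interaction with few users.}
The proof of Theorem~\ref{thm:int} uses $n\ge e^{2\eps}\log k$ to keep the posterior weights $w_{ij}$ small. We do not know whether interaction can improve on Theorem~\ref{thm:main} for smaller $n$.

\paragraph{Privacy parameters in the shuffle model.}
The two bounds of Theorem~\ref{thm:shuffle} differ by a factor of at most $O(\sqrt{\log(1/\delta)}/\eps)$. The optimal dependence on $\eps$ and $\delta$ remains open.

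\paragraph{Constants.}
We have not optimised the constants, and those in the lower bounds are small. Finding the leading constant would also identify the best field size for PGR more precisely than $d\asymp M$.

\begin{thebibliography}{GGKPV21}\small

\bibitem[ACST23]{ACST23} J.~Acharya, C.~L. Canonne, Z.~Sun and H.~Tyagi. Unified lower bounds for interactive high-dimensional estimation under information constraints. NeurIPS, 2023. arXiv:2010.06562.

\bibitem[BBGN19]{BBGN19} B.~Balle, J.~Bell, A.~Gasc\'on and K.~Nissim. The privacy blanket of the shuffle model. CRYPTO, 2019.

\bibitem[BS15]{BS15} R.~Bassily and A.~Smith. Local, private, efficient protocols for succinct histograms. STOC, 2015.

\bibitem[BV24]{BV24} M.~Blanchard and V.~Vor\'a\v{c}ek. Tight bounds for local Glivenko--Cantelli. ALT, 2024.

\bibitem[CG25]{CG25} C.~L. Canonne and A.~Gentle. Locally private histograms in all privacy regimes. ITCS, 2025. arXiv:2408.04888.

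\bibitem[CK\"O20]{CKO20} W.-N. Chen, P.~Kairouz and A.~\"Ozg\"ur. Breaking the communication-privacy-accuracy trilemma. NeurIPS, 2020.

\bibitem[CSS12]{CSS12} T.-H.~H. Chan, E.~Shi and D.~Song. Optimal lower bound for differentially private multi-party aggregation. ESA, 2012.

\bibitem[CSUZZ19]{CSUZZ19} A.~Cheu, A.~Smith, J.~Ullman, D.~Zeber and M.~Zhilyaev. Distributed differential privacy via shuffling. EUROCRYPT, 2019.

\bibitem[FMT21]{FMT21} V.~Feldman, A.~McMillan and K.~Talwar. Hiding among the clones: a simple and nearly optimal analysis of privacy amplification by shuffling. FOCS, 2021.

\bibitem[FNNT22]{FNNT22} V.~Feldman, J.~Nelson, H.~L. Nguyen and K.~Talwar. Private frequency estimation via projective geometry. ICML, 2022.

\bibitem[GGKPV21]{GGKPV21} B.~Ghazi, N.~Golowich, R.~Kumar, R.~Pagh and A.~Velingker. On the power of multiple anonymous messages. EUROCRYPT, 2021. arXiv:1908.11358.

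\bibitem[HQYC22]{HQYC22} Z.~Huang, Y.~Qiu, K.~Yi and G.~Cormode. Frequency estimation under multiparty differential privacy: one-shot and streaming. PVLDB, 2022. arXiv:2104.01808.

\bibitem[IWK20]{IWK20} I.~Issa, A.~B. Wagner and S.~Kamath. An operational approach to information leakage. IEEE Transactions on Information Theory, 2020.

\bibitem[Pan25]{Pan25} M.~Pan. Improving count-mean sketch as the leading locally differentially private frequency estimator for large dictionaries. CSF, 2025.

\bibitem[Pan26]{Pan26} M.~Pan. Strict optimality of frequency and distribution estimation under local differential privacy. arXiv:2603.11523, 2026.

\bibitem[WBLJ17]{WBLJ17} T.~Wang, J.~Blocki, N.~Li and S.~Jha. Locally differentially private protocols for frequency estimation. USENIX Security, 2017.

\bibitem[YB18]{YB18} M.~Ye and A.~Barg. Optimal schemes for discrete distribution estimation under locally differential privacy. IEEE Transactions on Information Theory, 2018.

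\end{thebibliography}

\appendix
\section{Deferred proofs}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
The variances sum to at most $nk/m$, which gives the second bound. For the first, let $\theta>0$. The binomial moment generating function satisfies
\[
\log\E e^{\pm\theta(V_x-\E V_x)}\le(\E V_x)\,(e^{\pm\theta}-1\mp\theta)\le\frac nm(e^\theta-1-\theta).
\]
Summing over the $2k$ choices of item and sign, and using Jensen's inequality,
\[
\E\max_x|V_x-\E V_x|\le\frac{\log(2k)+\frac nm(e^\theta-1-\theta)}\theta.
\]
Take $\theta=\log(1+\rho)$ with $\rho=\sqrt{mL/n}$. Then $e^\theta-1-\theta\le\rho^2/2$, so the numerator is at most $2L+L/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:anti}]
We may assume $v>0$. Let $\xi=V-\E V$. Expanding the fourth power gives $\E\xi^4\le3v^2+v$. By~\eqref{eq:holder}, $\E|\xi|\ge v/\sqrt{1+3v}\ge\psi(v)/2$. On the other hand, $\E|\xi|\le\E|V-a|+|a-\E V|\le2\,\E|V-a|$.
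\end{proof}

\end{document}
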